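\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{The intermittency exponent of Burgers turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exponent $\mu$ of the equal-time dissipation correlation
$\av{\epsilon(x+r)\epsilon(x)}$ for the stationary stochastic Burgers equation
with large-scale forcing. The correlation is averaged over separations between
$r$ and $2r$, and all bounds are uniform in the viscosity. In one dimension it is
bounded above and below by constants in the inertial range, even for rough
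forcing. Thus $\mu=0$, whereas the relation $\mu=2-\zeta_6$ predicts $\mu=1$.
For the forcing spectra $|k|^\beta$, $-1\le\beta<0$, the ratio
$\av{\epsilon\epsilon}/\av\epsilon^2$ grows more slowly than any power of the
Reynolds number, which again excludes a positive exponent. In every dimension
$d\ge2$, with smooth potential forcing, the correlation is of exact order $1/r$,
so there $\mu=2-\zeta_6$ holds.
\end{abstract}

\section{Introduction}

The local rate of energy dissipation $\epsilon$ in a turbulent flow is far from
uniform. A standard measure of this is the exponent $\mu$ in the inertial-range
law
\begin{equation}\label{mu}
\av{\epsilon(x+r)\epsilon(x)}\sim\av\epsilon^2\,(r/L)^{-\mu},
\end{equation}
where $L$ is the size of the system. Let $S_p(r)\sim r^{\zeta_p}$ be the $p$th
moment of the velocity increment over a distance $r$. The refined similarity
hypothesis \cite{frisch} suggests that
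\begin{equation}\label{bridge}
\mu=2-\zeta_6 .
\end{equation}

Hayot and Jayaprakash \cite{hj,jh} sought to obtain (\ref{bridge}) from the
equations of motion. They derived an exact equation for the dissipation
correlation and argued that its main terms give two exponents, $2-\zeta_6$ and a
smaller one of dynamical origin. They made the argument for the one-dimensional
Burgers equation with forcing spectrum $|k|^\beta$, $-1\le\beta<0$, where it gives
$\mu\ge1$, and carried it over to the Navier--Stokes equation by analogy. The
identification of the dominant terms was not proved. Earlier hyperviscous
simulations at $\beta=-1$ had given a fitted exponent of about $0.2$ \cite{cy}.

The right side of (\ref{bridge}) is now well understood for Burgers flow
\cite{bk}. For smooth forcing Boritchev proved that $\zeta_6=1$ in every dimension
\cite{bor1,bor2,bku}. Less is known about the left side. In piecewise smooth
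inviscid flows the dissipation sits on the shocks \cite{bg,ev}, and Bec, Frisch
and Khanin \cite{bfk} computed the $O(r^2)$ corrections to structure functions
caused by shock mergers. For the Euler equations, De Rosa, Drivas, Inversi and
Isett \cite{ddii} bound space-time averages of the dissipation by structure
functions. These results do not control $\av{\epsilon\epsilon}$ at distinct points,
equal times and positive viscosity. We know of no earlier rigorous determination
of $\mu$ for a stationary Burgers or Navier--Stokes flow.

We give one for the Burgers equation. Relation (\ref{bridge}) is false in one
dimension, where $\mu=0$, and true in dimensions $d\ge2$. The one-dimensional
upper bound is the main result. Its underlying picture is that of \cite{bfk}: two
approaching shocks spend a time of order $r$ at distance $r$. The difficulty is to
count, uniformly in the viscosity, viscous structures of all strengths, with no
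assumption that they are isolated shocks and with almost no spatial smoothness of
the force.

Section 2 gives the exact equations and the a priori estimate that we use.
Section 3 states and proves the one-dimensional results, Section 4 treats higher
dimensions, and Section 5 discusses their scope. Two technical proofs are given
in Appendices A and B.

\section{The basic equations and estimates}

We take $L=1$ and consider, on $\R/\Z$,
\begin{equation}\label{burgers}
du+uu_x\,dt=\nu u_{xx}\,dt+dW_x,\qquad
W=\sum_{k\ge1}\frac{\sqrt{2e_k}}{2\pi k}
\big(B_k(t)\cos2\pi kx+B_k'(t)\sin2\pi kx\big),
\end{equation}
with independent Brownian motions $B_k,B_k'$. Finitely many $e_k$ are nonzero, and
no constant in Sections 2 and 3 depends on how many. There is a unique stationary
law with $\int u\,dx=0$. It is translation invariant, and all its Sobolev norms
have finite moments \cite{bor1,bku}. We write $\av\cdot$ for the ensemble average
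and $\epsilon=\nu u_x^2$, so that $\av\epsilon=\sum e_k$. Fix $0<\kappa\le1$ and put
\[
\E=\sum_k k^\kappa e_k,\qquad
\Gamma(r)=\text{the average of }\av{\epsilon(0)\epsilon(x)}
\text{ over }r\le|x|\le2r .
\]
We assume $\nu^3\le\E$. In proofs we rescale time so that $\E=1$ and $\nu\le1$.

We use the Cole--Hopf, or directed polymer, representation \cite{bmp}. Write
$u=h_x$ and $Z=e^{-h/2\nu}$, so that $dZ=\nu Z_{xx}dt-Z\circ dW/2\nu$. Let
$G(y,s;x,t)$ be the fundamental solution of this equation on the line. For a fixed
starting time $s$ set
\[
\sigma=t-s,\quad v=\frac{x-y}{\sigma},\quad h_y=-2\nu\log G,\quad
u_y=\partial_xh_y,\quad \rho(y)=\frac{Z(y,s)\,G(y,s;x,t)}{Z(x,t)} .
\]
Each $u_y$ solves (\ref{burgers}). For each $(x,t)$, $\rho$ is the probability
density of a point $Y$, and we write $[\,\cdot\,]$ for the average over $Y$.
Differentiation gives
\begin{equation}\label{var}
u=[u_Y],\qquad \partial_x\log\rho(y)=-\frac{u_y-u}{2\nu},\qquad
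-\nu u_x=\tfrac12\big[(u_Y-u)^2\big]-\nu[\partial_xu_Y].
\end{equation}

For an interval $I$ let $h_I=-2\nu\log\int_IZ(y,s)G\,dy$ and $u_I=\partial_xh_I$.
Then (\ref{var}) holds for $u_I$ with $\rho$ conditioned on $I$. For two intervals
we have $h_I-h_J=2\nu\log(\rho(J)/\rho(I))$, and the force cancels from the
equation for this difference:
\begin{equation}\label{diff}
\partial_t(h_I-h_J)=-\tfrac12(u_I^2-u_J^2)+\nu\,\partial_x(u_I-u_J).
\end{equation}
The same equation holds for $h_y-h_{y'}$.

Over a time $\tau$ the force changes velocities by about $\tau^{1/2}$. The next
proposition says that it changes \emph{relative} velocities by a higher power of
$\tau$. Put
\[
b=\kappa/20,\qquad \gamma=\tfrac12+b,\qquad
\Lambda(x,t)=\frac1\sigma\int_s^t(t'-s)\,W_x(x,dt').
\]
Call $\tau$ \emph{admissible} if it is a power of two with
$\nu\le\tau^{4\gamma}\le1$. A \emph{$\tau$-window} is a time interval
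$[s+\tau,s+2\tau]$ with $s\in\tau\Z\cap[-1,1]$. In a window we always use this $s$
as the starting time.

\begin{proposition}\label{prop}
There is a random $M\ge1$, each of whose moments is bounded in terms of $\kappa$
alone, with the following properties. For $0\le t\le1$,
\begin{equation}\label{K0}
|u|\le M,\qquad \nu|u_x|\le M^2 .
\end{equation}
In every window with admissible $\tau$, for all $x,x',y$,
\begin{gather}
|u_y-v-\Lambda(x)|\le M\tau^\gamma(1+|v|),\qquad
\nu|\partial_xu_y|\le M^2\tau^{2\gamma}(1+|v|)^2,\label{K1}\\
|\Lambda|\le M\tau^{(1-b)/2},\qquad
|\Lambda(x)-\Lambda(x')|\le M\tau^\gamma\big(1+|x-x'|/\tau\big).\label{K2}
\end{gather}
\end{proposition}

The proof is in Appendix A.

\section{Analysis of the one-dimensional case}

\subsection{Main results and outline of the argument}

\begin{theorem}\label{upper}
There is a constant $C_\kappa$, depending only on $\kappa$, such that for every
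forcing spectrum, every $\nu$ with $\nu^3\le\E$ and every $r>0$,
\[
\Gamma(r)\le C_\kappa\,\E\Big(\E+\frac{\nu^3}{r^4}\Big).
\]
\end{theorem}

Let $\epsilon_r=r^{-1}\int_0^r\epsilon\,dx$ be the coarse-grained dissipation.

\begin{theorem}\label{lower}
Suppose that $e_k\ge e\,\E$ for some $k$ and some $e>0$. There are $c,C>0$,
depending only on $\kappa$, $k$ and $e$, such that for $C\nu\E^{-1/3}\le r\le c$,
\[
\Gamma(r)\ge c\,\E^2,\qquad
c\,\E^2/r\le\av{\epsilon_r^2}\le C\,\E^2/r .
\]
\end{theorem}

Let $\eta=(\nu^3/\av\epsilon)^{1/4}$ be the Kolmogorov length, and suppose
$\eta\le1$.

\begin{corollary}\label{cor}
Let $e_k=D_0k^\beta$ for $k\le N$ and $e_k=0$ for $k>N$.
\begin{itemize}
\item[(a)] If $\beta<-1$, then $c\le\Gamma(r)/\av\epsilon^2\le C$ for
$C\eta\le r\le c$, with constants depending only on $\beta$. The same holds for any
fixed nonzero spectrum, with constants depending on it. Hence $\mu=0$.
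\item[(b)] If $-1\le\beta<0$, then $\Gamma(r)/\av\epsilon^2\le C_\delta N^\delta$
for every $\delta>0$ and all $r\ge\eta$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a) take $\kappa<-1-\beta$, so that $\E$, $\av\epsilon$ and $e_1$ are
comparable. For (b) use $\E\le N^\kappa\av\epsilon$ with $\kappa\le\delta/2$.
\end{proof}

Case (b) with $N\le C/\eta$ contains the setting of \cite{hj}. It shows that
(\ref{mu}) cannot hold with any $\mu>0$ at the separations $r=\eta^a$, for any
$0<a\le1$.

To prove Theorem \ref{upper} we first bound $\epsilon$ by a sum over \emph{cores},
which are structures of velocity scale $\lambda$, width $\nu/\lambda$ and total
dissipation $\lambda^3$. By (\ref{var}), at a core $\rho$ gives weight to two
separated intervals. The core therefore lies near a level curve of $h_I-h_J$, whose
motion is given by (\ref{diff}). We show that the curves of two nearby cores cross
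transversally. The gain $b>0$ makes the sum over all strengths converge.

\subsection{Contribution of a single core}

In this subsection and the next we fix a realization. Constants $c,C$ do not depend
on it, nor on a large absolute constant $K$ which is chosen last. Put $A=KM^2$. The
letter $\lambda$ denotes a power of two with $2A\nu^{1/4}\le\lambda\le M$, and
$\tau_\lambda$ is the largest power of two with $A\tau_\lambda^\gamma\le\lambda$.
Then $\tau_\lambda$ is admissible, and for each admissible $\tau\le\tau_\lambda$,
\begin{equation}\label{scales}
M\tau^\gamma\le\frac{\lambda}{KM}\le\frac1K,\qquad
\frac\nu\lambda\le\frac{\lambda\tau}{A^2}\le\frac{\tau}{K^2},\qquad
\frac{\lambda^2}{\tau_\lambda}\le4A^2\tau_\lambda^{2b}.
\end{equation}
Also $\sum_\lambda\tau_\lambda^a\le C_a$ for each $a>0$, since
$\tau_\lambda^\gamma\le\lambda/M$.

Call $z$ a \emph{$\lambda$-core} at time $t$ if $\nu|u_x(z)|\ge\lambda^2$ and
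$\nu|u_x|\le4\lambda^2$ within distance $\nu/\lambda$ of $z$. Suppose that
$\nu|u_x(x)|\ge\lambda^2$ and $x$ is not a $\lambda$-core. Then some point within
$\nu/\lambda$ of $x$ has $\nu|u_x|>(2\lambda)^2$, and we repeat the test there. By
(\ref{K0}) this stops, at a core of size at least $\lambda$ within $2\nu/\lambda$ of
$x$. This is the doubling argument of \cite{pqs}.

Let $C_0\ge1$ be the absolute constant of Lemma \ref{order} below. At each time,
going through $\lambda$ in decreasing order, choose a maximal periodic set
$\mathcal S_\lambda$ of $\lambda$-cores which are at distance at least
$C_0\nu/\lambda$ from each other and from all cores chosen earlier. If
$\lambda^2\le\nu|u_x(x)|<4\lambda^2$, then $\epsilon(x)\le16\lambda^4/\nu$, and $x$
is within $(C_0+2)\nu/\lambda$ of a chosen core of size at least $\lambda$. At all
other points $\epsilon\le CA^4$. Therefore
\begin{equation}\label{cover}
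\epsilon(x)\le CA^4+C\sum_\lambda\sum_{z\in\mathcal S_\lambda}
\lambda^3\phi_\lambda(x-z),\qquad
\phi_\lambda(x)=\frac{(\nu/\lambda)^3}{(|x|+\nu/\lambda)^4}.
\end{equation}

Fix a window with admissible $\tau\le\tau_\lambda$. The \emph{foot} of a core $z$ is
the point $m=z-\sigma(u(z)-\Lambda(z))$. It satisfies $|m-z|\le4M\tau$.

\begin{lemma}\label{label}
There is an absolute $c_1>0$ with the following property. Partition $\R$ into cells
of length $\ell=c_1\lambda\tau/50$. At each $\lambda$-core there are cells $I,J$,
with centres $y_I,y_J$, such that
\[
\rho(I),\,\rho(J)\ge c,\qquad y_J-y_I\ge99\ell,\qquad
|y_I-m|+|y_J-m|\le C\lambda\tau .
\]
\end{lemma}

\begin{proof}
Let $V=(m-Y)/\sigma$. At $z$ we have $V=v+\Lambda-u$, so $|v|\le|V|+2M$. By
(\ref{K1}) and (\ref{scales}),
\begin{equation}\label{V}
|u_Y-u-V|\le\frac{3\lambda+|V|}{K},\qquad
\nu|\partial_xu_Y|\le\Big(\frac{3\lambda+|V|}{K}\Big)^2 .
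\end{equation}
Within $\nu/\lambda$ of $z$, each of $u$, $\Lambda$ and $v$ changes by $O(\lambda)$.
There $u_Y-u=V+O(\lambda+|V|/K)$. By (\ref{var}), the density $\rho$ at
$z\mp\nu/\lambda$ equals the density at $z$ multiplied by
\[
\exp\Big(\pm\frac V{2\lambda}+O\Big(1+\frac{|V|}{K\lambda}\Big)\Big).
\]
Both densities integrate to one, so $[e^{|V|/4\lambda}]\le C$ at $z$.

Now (\ref{var}), (\ref{V}) and $\nu|u_x(z)|\ge\lambda^2$ give $[V]=O(\lambda/K)$ and
$[V^2]\ge\lambda^2$. H\"older's inequality gives
$[|V|]\ge[V^2]^{3/2}[V^4]^{-1/2}\ge c\lambda$, and so $[V_\pm]\ge c\lambda$. Together
with $[V^2]\le C\lambda^2$, this shows that each event
$c_1\lambda\le\pm V\le\lambda/c_1$ has probability at least $c_1$, if $c_1$ is small.
Each event meets a bounded number of cells. Take the most probable cell for each.
\end{proof}

We call $(I,J)$ the \emph{label} of the core, choosing by any fixed rule if there are
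several, and put $\bar y=(y_I+y_J)/2$. The number of labels with $\bar y$ in a given
interval of length $a\ge\ell$ is at most $Ca/(\lambda\tau)$.

Let $C_1$ be any absolute constant and take $K$ large. For $|x-y_I|\le C_1M\tau$ and
$y\in I$, the velocity $u_y$ differs from $(x-y_I)/\sigma+\Lambda(x)$ by at most
$\ell/2\sigma+C\lambda/K\le\ell/\sigma$. Hence, by (\ref{var}) and (\ref{K1}),
throughout the window
\begin{equation}\label{cell}
\Big|u_I-\frac{x-y_I}\sigma-\Lambda(x)\Big|\le\frac\ell\sigma,\qquad
\nu|\partial_xu_I|\le\frac{\ell^2}{\sigma^2}
\qquad\text{if }|x-y_I|\le C_1M\tau .
\end{equation}

\begin{lemma}\label{curve}
For each label that occurs in the window there is a curve $X(t)$, defined on the
whole window, such that $|X-\bar y|\le CM\tau$ and
\begin{equation}\label{ode}
\Big|\dot X-\frac{X-\bar y}\sigma-\Lambda(X)\Big|\le\frac{2\ell}\sigma .
\end{equation}
Every core with this label lies within $C\nu/\lambda$ of $X(t)$. In particular, at
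each time at most $C$ points of $\mathcal S_\lambda$ carry the label.
\end{lemma}

\begin{proof}
Let $H=h_I-h_J$. In the region where (\ref{cell}) holds for both cells,
$H_x\ge97\ell/\sigma\ge c\lambda$. Let $X$ be the level curve of $H$ through one core
with this label. By (\ref{diff}),
\[
\dot X=\tfrac12(u_I+u_J)-\nu\,\partial_x(u_I-u_J)/H_x ,
\]
which gives (\ref{ode}). By (\ref{ode}) the derivative of $(X-\bar y)/\sigma$ is at
most $2M/\sigma$ in absolute value. So the curve stays in the region, forwards and
backwards in time, if $C_1$ is large. Finally $|H|\le C\nu$ at every core with this
label, by Lemma \ref{label}.
\end{proof}

Taking $\tau=\tau_\lambda$ shows that $\mathcal S_\lambda$ has at most
$C/(\lambda\tau_\lambda)$ points per period. By (\ref{scales}) and (\ref{cover}),
\begin{equation}\label{one}
\sum_\lambda\lambda^3\,\#\big(\mathcal S_\lambda\cap[0,1)\big)\le C_\kappa A^2,
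\qquad \int_0^1\epsilon\,dx\le C_\kappa A^4 .
\end{equation}

\subsection{Contribution of pairs of cores}

Let $\lambda_1\ge\lambda_2$ and $\tau_i=\tau_{\lambda_i}$. We label cores of both
sizes in the same $\tau_2$-window, with cells of lengths
$\ell_i=c_1\lambda_i\tau_2/50$.

\begin{lemma}\label{order}
There is an absolute constant $C_0$ such that the following holds. If $z_1,z_2$ are
simultaneous cores of sizes $\lambda_1,\lambda_2$ and
$C_0\nu/\lambda_1\le|z_1-z_2|\le\ell_1$, then their labels satisfy
$|\bar y_1-\bar y_2|\ge40\ell_1$.
\end{lemma}

\begin{proof}
By symmetry assume $z_1<z_2$, and let $(I_i,J_i)$ be the labels. The function
$h_{I_2}-h_{J_1}=2\nu\log(\rho(J_1)/\rho(I_2))$ is at least $-C\nu$ at $z_1$ and at
most $C\nu$ at $z_2$. If $y_{I_2}<y_{J_1}-5\ell_1$, then by (\ref{cell}) its slope on
$[z_1,z_2]$ is at least $3\ell_1/\sigma\ge c\lambda_1$. This is impossible for large
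$C_0$. Hence $\bar y_2>y_{I_2}\ge y_{J_1}-5\ell_1\ge\bar y_1+44\ell_1$.
\end{proof}

Let $\mathcal N(R,t)$ be the number of pairs
$z_1\in\mathcal S_{\lambda_1}\cap[0,1)$, $z_2\in\mathcal S_{\lambda_2}$ with
$0<|z_1-z_2|\le R$. It vanishes unless $R\ge C_0\nu/\lambda_2$. Its time integral may
be read as an upper integral, so the cores need not be chosen measurably.

\begin{lemma}\label{pairs}
For all $R>0$,
\[
\lambda_1^3\lambda_2^3\int_0^1\mathcal N(R,t)\,dt
\le C_\kappa A^4\,\tau_1^{b/4}\,\tau_2^{2b}\,R .
\]
\end{lemma}

\begin{proof}
Fix a $\tau_2$-window in $[0,1]$, and assume $R\ge C_0\nu/\lambda_2$.

\emph{Labels of the first core.} The window lies in a $\tau_1$-window. There the
$\lambda_1$-cores in $[0,1)$ have at most $C/(\lambda_1\tau_1)$ labels. Fix one of
them, with curve $X$, and put $\omega=\lambda_1\tau_1^{-3b/2}$. Then
$\omega\ge\lambda_1$, and by (\ref{K2}) $\omega$ bounds $|\Lambda|$ in both windows.
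By (\ref{ode}) there is a constant $v_*$ such that, in the $\tau_1$-window,
$(X-\bar y)/\sigma$ and $\dot X$ both equal $v_*+O(\omega)$. By Lemmas \ref{label}
and \ref{curve}, $u=v_*+O(\omega)$ at every core with this label.

In the $\tau_2$-window the foot of such a core is therefore
$X(t)-\sigma v_*+O(\omega\tau_2)$, which stays in a fixed interval of length
$C\omega\tau_2$. This allows at most $C\omega/\lambda_1$ labels. So the
$\lambda_1$-cores in $[0,1)$ have at most
\begin{equation}\label{n1}
C\,\tau_1^{-3b/2}/(\lambda_1\tau_1)
\end{equation}
labels in the $\tau_2$-window.

\emph{Time spent near a second core.} Fix one of these labels. For each label of a
second core, put $\Delta=\bar y_2-\bar y_1$ and consider the time during which the two
labels carry a pair counted by $\mathcal N$. We sum these times over the second label.

Suppose first that $|\Delta|<40\max(R,\ell_1)$. By Lemma \ref{order} this occurs only
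if $R>\ell_1$. There are then at most $CR/(\lambda_2\tau_2)$ such labels, and each
contributes a time at most $\tau_2$. The sum is at most $CR/\lambda_2$.

Suppose next that $|\Delta|\ge40\max(R,\ell_1)$. A counted pair has
$|\Delta|\le R+CM\tau_2$, so $|\Delta|\le CM\tau_2$. The two curves $X_1,X_2$ thus stay
within $CM\tau_2$ of each other, and by (\ref{K2})
\[
|\Lambda(X_2)-\Lambda(X_1)|\le CM^2\tau_2^\gamma\le C\lambda_2/K\le\ell_1/\sigma .
\]
Subtracting the two equations (\ref{ode}) gives
\begin{equation}\label{trans}
\Big|\frac{d}{dt}\,\frac{X_2-X_1}{\sigma}+\frac{\Delta}{\sigma^2}\Big|
\le\frac{5\ell_1}{\sigma^2}\le\frac{|\Delta|}{8\sigma^2}.
\end{equation}
A counted pair requires $|X_2-X_1|\le R+C\nu/\lambda_2\le CR$. By (\ref{trans}) this
holds for a time at most $CR\tau_2/|\Delta|$. A dyadic range of $|\Delta|$ contains at
most $C|\Delta|/(\lambda_2\tau_2)$ labels, so it contributes at most $CR/\lambda_2$.
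The number of ranges is at most $C\log(2M/\lambda_1)\le C\log(2/\tau_1)$.

Each pair of labels carries at most $C$ pairs of chosen cores at a time. Multiplying by
(\ref{n1}) and by the number $1/\tau_2$ of windows, we find
\[
\int_0^1\mathcal N\,dt\le
CR\,\frac{\tau_1^{-3b/2}\log(2/\tau_1)}{\lambda_1\tau_1\,\lambda_2\tau_2}.
\]
The last inequality in (\ref{scales}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By stationarity and homogeneity,
\begin{equation}\label{Gamma}
2r\,\Gamma(r)=\Big\langle\int_0^1dt\int_0^1dx
\int_{r\le|x'-x|\le2r}\epsilon(x,t)\,\epsilon(x',t)\,dx'\Big\rangle .
\end{equation}
Insert (\ref{cover}) twice. By (\ref{one}), the terms containing the constant $CA^4$
contribute at most $C_\kappa A^8r$ inside the average. Since
$\phi_{\lambda_1}*\phi_{\lambda_2}\le C\phi_{\lambda_2}$ for $\lambda_1\ge\lambda_2$, a
pair of cores contributes at most
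\[
C\lambda_1^3\lambda_2^3\,T,\qquad
T=\int_{r\le|x|\le2r}\phi_{\lambda_2}(x-z_2+z_1)\,dx .
\]
There are three cases.
\begin{itemize}
\item If $z_1=z_2$, then $\lambda_1=\lambda_2$ and $T\le C\nu^3/(\lambda_2r)^3$. By
(\ref{one}) these terms sum to at most $C_\kappa A^2\nu^3/r^3$.
\item If $0<|z_1-z_2|\le4r$, then $T\le C$. By Lemma \ref{pairs} these terms sum to at
most $C_\kappa A^4r$.
\item If $R/2<|z_1-z_2|\le R$ with $R=2^jr$ and $j\ge3$, then
$T\le Cr(\nu/\lambda_2)^3R^{-4}$. Only $R\ge\nu/\lambda_2$ occurs, and the sum of
$(\nu/\lambda_2)^3R^{-3}$ over such $R$ is bounded. Lemma \ref{pairs} again gives
$C_\kappa A^4r$.
\end{itemize}
The theorem follows because $\av{A^8}\le C_\kappa$.
\end{proof}

\subsection{Contribution of a merger: the lower bound}

We prove Theorem \ref{lower} by showing that two shocks merge with probability bounded
below. We take $k=1$. For general $k$, replace $f(y)$ below by $k^{-2}f(ky)$ and scale
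the points accordingly.

\emph{A profile that produces a merger.} Let
\begin{equation}\label{f}
f(y)=\cos2\pi y+\alpha\,\mathrm{dist}(y+\tfrac14,\Z)^2,\qquad
\Phi(y)=f(y)+\frac{(x-y)^2}{2t'},
\end{equation}
where $\alpha>0$ is small and $t'$ lies between $t_1=1/(12\pi)$ and $t_2=1/4$. Put
$y_1=0$ and $y_2=1/4$. The minimizers of $\Phi$ have three properties.
\begin{itemize}
\item[(i)] Neither $y_1$ nor $y_2$ is ever a minimizer. Indeed $\Phi''(y_1)<0$, and
$\Phi$ has a concave corner at $y_2$.
\item[(ii)] At $t'=t_1$ all minimizers lie in $(y_1,y_2)$, for $x$ in some closed
interval $J_0$ of positive length. For $\alpha=0$ the critical points solve
$x=y-\frac16\sin2\pi y$, and the right side takes its value at $y=1/6$ only once. The
claim follows by continuity for small $\alpha$.
\item[(iii)] At $t'=t_2$ no minimizer lies in $[y_1,y_2]$. Comparison with the two
neighbouring global minima of $f$ shows that a minimizer has
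$f(y)-\min f\le1/(8t_2)=1/2$. On $[y_1,y_2]$ we have $f-\min f\ge1-\alpha$.
\end{itemize}
Also $\Phi(y)-\min\Phi\ge(x-y)^2-C$. By compactness there is $\theta_0>0$ such that
$\Phi\ge\min\Phi+\theta_0$ within distance $\theta_0$ of $y_1$ and $y_2$, and also on
the sets excluded by (ii) and (iii). Call all these sets \emph{forbidden}.

\emph{An event of positive probability.} Take $\theta$ small, then a small power of two
$\tau$, and then $\nu$ small. The last restriction is harmless, since otherwise the
range of $r$ in the theorem is empty. Let $s=0$ and $t=\tau t'$. By Lemma \ref{prep} in
Appendix B, with probability at least $c$,
\begin{equation}\label{init}
\operatorname{osc}\big(\tau h(\cdot,0)-f\big)\le\theta .
\end{equation}
With probability at least $1/2$ we also have, for all $x,y$ and $t_1\le t'\le t_2$,
\begin{equation}\label{free}
\begin{gathered}
\Big|\tau u_y-\frac{x-y}{t'}\Big|\le C\tau^{1/4}(1+|x-y|),\qquad
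\nu\tau^2|\partial_xu_y|\le C\tau^{1/4}(1+|x-y|)^2,\\
\Big|\tau h_y-\frac{(x-y)^2}{2t'}-a(x,t)\Big|\le C\tau^{1/4}(1+|x-y|)^2,
\end{gathered}
\end{equation}
where $a$ does not depend on $y$ and $C$ does not depend on $\tau$. The first line
follows from Proposition \ref{prop}. For the second, time reversal of the force shows
that at the fixed time $t'=t_2$ the law of $G$ is symmetric in $x$ and $y$. So the first
bound also holds for the $y$-derivative of $h_y$ at that time, with high probability.
Integrate it in $y$, and then use (\ref{diff}) to reach the other times. The event
(\ref{free}) depends only on the force after time $0$, so it is independent of
(\ref{init}). We work on their intersection.

\emph{The two shocks.} By (\ref{init}) and (\ref{free}), $\rho$ is proportional to
$\exp(-\tilde\Phi/2\nu\tau)$, where
\[
|\tilde\Phi-\Phi|\le C(\theta+\tau^{1/4})(1+\Phi-\min\Phi).
\]
So, uniformly as $\nu\to0$, the forbidden sets have $\rho$-probability $o(1)$ and the
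moments of $|Y-x|$ are bounded by absolute constants.

Let $\Pi_i=\rho(Y<y_i)$. It is a ratio of two solutions of the linear equation for $Z$.
This and (\ref{var}) give
\[
\partial_t\Pi_i=\nu\,\partial_x^2\Pi_i-u\,\partial_x\Pi_i,\qquad
\partial_x\Pi_i=-\frac1{2\nu}\iint_{y<y_i<y'}(u_y-u_{y'})\,\rho(y)\rho(y')\,dy\,dy' .
\]
The velocity $u_y$ is nonincreasing in $y$ (Appendix A), so $\Pi_i$ decreases from $1$ to
$0$ as $x$ increases. Where $\frac14\le\Pi_i\le\frac34$, we have $|x-y_i|\le C$, and
$\rho$ has mass at least $1/5$ on each side of the forbidden interval around $y_i$. By
(\ref{free}), $\tau u_y$ drops by at least $\theta_0$ across that interval. From now on
constants may depend on $\tau$. By (\ref{var}) and (\ref{free}),
\[
\partial_x\Pi_i\le-c/\nu\quad\text{and}\quad -\nu u_x\ge c
\qquad\text{where }\tfrac14\le\Pi_i\le\tfrac34 .
\]
The same formulas give $|u|+\nu|\partial_x\Pi_i|+\nu^2|\partial_x^2\Pi_i|\le C$
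everywhere. Hence the point $X_i(t)$ where $\Pi_i=\frac12$ is unique and moves with
speed at most $C$, and $\epsilon\ge c/\nu$ within $c\nu$ of it.

By (ii), $X_2-X_1\ge|J_0|$ at $t'=t_1$. By (iii), $\Pi_2-\Pi_1\le\frac14$ at $t'=t_2$,
so then $X_2-X_1\le C\nu$. For $C\nu\le r\le c$ the distance $X_2-X_1$ therefore lies in
$[5r/4,7r/4]$ for a time at least $cr$. By (\ref{Gamma}), $\Gamma(r)\ge c$.

Either of the two shocks gives $\av{\epsilon_r^2}\ge c/r$. Finally
$\av{\epsilon_r^2}\le r^{-1}\av{(\int_0^1\epsilon\,dx)^2}\le C/r$ by (\ref{one}). This
proves Theorem \ref{lower}.\qed

\section{Analysis of the higher-dimensional case}

On $\R^d/\Z^d$ let $u=\nabla h$, where
\[
dh=\big(\nu\nabla^2h-\tfrac12|\nabla h|^2\big)dt+dW,\qquad
\epsilon=\nu|\nabla u|^2,\qquad\nu\le1 .
\]
Here $W$ is a fixed homogeneous Wiener process with finitely many Fourier modes,
including some $k\ne0$. We take the stationary homogeneous solution, for which
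$\zeta_6=1$ \cite{bor2}.

\begin{theorem}\label{multi}
Let $d\ge2$. There are $c,C>0$, independent of $\nu$, such that
$c/r\le\Gamma(r)\le C/r$ for $C\nu\le r\le c$. Thus $\mu=1=2-\zeta_6$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} We use Kruzhkov's maximum principle, as in \cite{bor2}. Take
$W(\cdot,0)=0$ and $M=1+\sup_{0\le t\le1}\|W\|_{C^4}$. For a unit vector $n$, the
function $q=\partial_n^2(h-W)$ satisfies
\[
q_t+u\cdot\nabla q-\nu\nabla^2q
=-|\nabla\partial_nh|^2-u\cdot\nabla\partial_n^2W+\nu\nabla^2\partial_n^2W .
\]
At a positive maximum of $tq$ over $x$, $n$ and $t\le1$, periodicity gives
$|u|\le C(q+M)$. Hence $(q-CM)_+^2\le q/t+CM(q+M)$ there, and $tq\le CM$. So for
$\frac12\le t\le1$,
\begin{equation}\label{semi}
\partial_n^2h\le CM\ \text{ for all }n,\qquad |u|\le CM .
\end{equation}
Applying (\ref{grad}) of Appendix A to the components of $\nabla(h-W)$ gives
$\nu|\nabla u|\le CM^2$ at $t=1$. By (\ref{semi}), $|\nabla u|\le C(CM-\nabla\cdot u)$.
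The divergence theorem then bounds the integral of $\epsilon$ over any ball of radius
$R\le\sqrt d$ by $CM^3R^{d-1}$. Using this for one period and for balls of radius $2r$
gives $\Gamma(r)\le C\av{M^6}/r$.

\emph{Lower bound.} Let $f(y)=-|k|^{-2}\cos2\pi k\cdot y$, and take $\theta$ and then
$\tau$ small. By Lemma \ref{prep}, with probability at least $c$ both (\ref{init}) holds
and $\|W\|_{C^4}\le C$ on $[0,\tau]$.

Let $\chi\ge0$ be smooth, have period $2$, and vanish exactly on
$[-\frac12,\frac12]+2\Z$. Put $\chi_1=\chi(k\cdot y)$ and $\chi_2=\chi(k\cdot y-1)$.
Split $Z=Z_1+Z_2$ at time $0$ in the proportions $e^{-\chi_i/2\nu\tau}$, evolve each
part, and let $h_i=-2\nu\log Z_i$. Up to a common constant,
$\tau h_i(\cdot,0)=f+\chi_i+O(\theta+\nu\tau)$.

In the time variable $t/\tau$, the function $\tau h_i$ solves the same equation with
viscosity $\nu\tau$ and force potential $\tau W$. By the stability of viscosity solutions
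\cite{cil}, $\tau h_i(\cdot,\tau)$ is uniformly close to
\[
\min_y\big(f(y)+\chi_i(y)+\tfrac12|x-y|^2\big).
\]
On the hyperplane $k\cdot x=\frac12$ each of these two problems has a unique,
nondegenerate minimizer, and the two minimizers are mirror images. So the two limit
functions are smooth near the hyperplane, agree on it, and have different normal
derivatives.

By (\ref{semi}), applied in the rescaled time on the doubled torus, the functions
$\tau h_i(\cdot,\tau)$ are uniformly semiconcave. Their gradients are therefore also
close to those of the limits in a slab around the hyperplane. Hence $h_1=h_2$ on a
Lipschitz graph over the hyperplane, and $|\partial_n(h_1-h_2)|\ge c$ in the slab, where
$n=k/|k|$. Within distance $\nu$ of the graph both ratios $Z_i/Z$ are at least $c$. As in
(\ref{var}),
\[
-\nu\,\partial_n^2h=\frac{Z_1Z_2}{2Z^2}\big(\partial_nh_1-\partial_nh_2\big)^2
-\nu\sum_i\frac{Z_i}Z\,\partial_n^2h_i\ge c-C\nu .
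\]
For small $\nu$ we get $\epsilon\ge c/\nu$ in this layer. Since $d\ge2$, the shell
$r\le|x'-x|\le2r$ about any point $x$ of the layer meets the layer in a volume at least
$c\nu r^{d-1}$. This gives $\Gamma(r)\ge c/r$.
\end{proof}

\section{Discussion of results}

For smoothly forced Burgers flow, $\mu=0$ in one dimension and $\mu=2-\zeta_6=1$ in
higher dimensions. In one dimension the value $\mu=0$ persists for all spectra
$|k|^\beta$ with $\beta<-1$, and (\ref{mu}) admits no positive exponent for
$-1\le\beta<0$. The upper bounds concern the whole correlation, so they also exclude a
positive exponent of dynamical origin in (\ref{mu}).

The exponent $2-\zeta_6$ does describe $\av{\epsilon_r^2}$ in one dimension, by Theorem
\ref{lower}. That quantity includes the correlation of each shock with itself, which is
absent at separated points. The two usual definitions of $\mu$ thus give different
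answers. This suggests how to read the argument of \cite{hj}, whose leading term is
$\partial_r^2S_6$. If $S_6\propto|r|$, that term is a delta function in one dimension,
while its analogue $\nabla^2|x|$ equals $(d-1)/|x|$ in higher dimensions. This remark is
an interpretation and is not used in the proofs.

The average over separations cannot be dropped from Theorem \ref{upper}. If only one mode
$k\ge2$ is forced, the stationary solution has period $1/k$. Then
$\av{\epsilon(0)\epsilon(1/k)}=\av{\epsilon^2}$, which diverges as $\nu\to0$ by Theorem
\ref{lower}.

For $-1\le\beta<0$ we have proved only an upper bound. There $\av\epsilon$ diverges with
the cutoff, and one may also ask for the exponent of the connected correlation
$\av{\epsilon\epsilon}-\av\epsilon^2$ in units of $D_0^2$. Corollary \ref{cor} bounds its
average above by $C_\delta D_0^2N^{2+2\beta+\delta}$. With the cutoff at the dissipation
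scale, this excludes a positive term of order $D_0^2/r$ when $\beta<-1/2$. It does not
determine the connected exponent.

We make no claim about the Navier--Stokes equation, except that (\ref{bridge}) cannot be
justified there by analogy with the one-dimensional Burgers equation.

\appendix

\section{Proof of Proposition \ref{prop}}

Here $\|\cdot\|_p$ is the $L^p$ norm in the ensemble, and $\lesssim$ allows constants
depending on $p$, $\kappa$ and a small exponent $\delta$.

\paragraph{Two standard tools.}
Let $X$ be a continuous random field on a box of bounded size. Suppose that, for some
$L_0\ge1$ and all $p$,
\[
\|X(\zeta)_+\|_p\lesssim a,\qquad
\|X(\zeta)-X(\zeta')\|_p\lesssim aL_0|\zeta-\zeta'|^c .
\]
Then for all $p$ and all $\delta>0$,
\begin{equation}\label{net}
\|\sup X_+\|_p\lesssim aL_0^\delta .
\end{equation}
To see this, cut the box into cubes of side $L_0^{-1/c}$, apply Kolmogorov's continuity
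estimate in each, and sum the $p$th powers with $p$ large.

Next, let $\Theta_t+w\cdot\nabla\Theta-\nu\nabla^2\Theta=g$ with $|w|\le U$, in a backward
cylinder of radius $\nu/U$ and duration $\nu/U^2$. At the centre of its top,
\begin{equation}\label{grad}
\nu|\nabla\Theta|\le C\big(U\sup|\Theta|+(\nu/U)\sup|g|\big).
\end{equation}
After rescaling to $\nu=U=1$, this is the interior $W^{2,1}_p$ estimate with large $p$
\cite[Ch.~IV]{lsu}.

\paragraph{An equation for the kernel.}
Fix $y$, $s$ and an admissible $\tau$, so that $\nu\le\tau^2$. By the Feynman--Kac formula,
$G$ is the heat kernel multiplied by
\[
\mathcal G=\mathbf E_\xi\exp\Big(-\frac1{2\nu}\int_s^t
W\big(y+v(t'-s)+\xi(t'),dt'\big)\Big),
\]
where $\xi$ is a Brownian bridge with diffusivity $\nu$. Put
$P(v,\sigma)=\sigma(u_y-v)=-2\nu\,\partial_v\log\mathcal G$. This formula shows that $P$
and its $v$-derivatives have all moments, and that $\|P\|_p\to0$ as $\sigma\to0$. Equation
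(\ref{burgers}) for $u_y$ becomes
\begin{equation}\label{P}
dP=\sigma^{-2}(\nu P_{vv}-PP_v)\,d\sigma+\sigma\,W_x(y+v\sigma,dt).
\end{equation}
Let $\Psi$ solve the same equation without the term $PP_v$, starting from zero. The shear
$W(x,dt)\mapsto W(x+v_0\sigma,dt)$ preserves the law of the force, a symmetry exploited in
\cite{bck}. Hence $P$ and the Fourier components of $\Psi$ are jointly stationary in $v$,
and $v$-derivatives have zero mean.

The input to $\Psi$ from mode $k$ at time $\sigma'$ is damped by the factor
$\exp(-4\pi^2\nu k^2\sigma'(\sigma-\sigma')/\sigma)$. Let $\tau/2\le\sigma\le2\tau$ and
$x=y+v\sigma$. It\^o's isometry and $\sum k^\kappa e_k=1$ give
\begin{equation}\label{gauss}
\begin{gathered}
\|\Lambda\|_p\lesssim\tau^{1/2},\qquad
\|\Lambda(x)-\Lambda(x')\|_p\lesssim\tau^{1/2}|x-x'|^{\kappa/2},\\
\|\Psi/\sigma-\Lambda(x)\|_p\lesssim\tau^{(1+\kappa)/2}(1+|v|)^{1/2},\\
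\|\Psi_v\|_p^2\lesssim\tau^4\sum_ke_kk^2\min\Big(\tau,\frac1{\nu k^2}\Big)
\le\tau^4\nu^{-1}(\nu\tau)^{\kappa/2}.
\end{gathered}
\end{equation}
The same computation shows that these fields are H\"older continuous in $L^p$ in all their
arguments, with exponent $\kappa/4$. The constants are polynomial in $1+|v|$ and $1/\tau$,
and for $\Psi_v$ also in $1/\nu$.

\paragraph{Moments at a point.}
Let $p$ be even and $\sigma\le2\tau$. It\^o's formula for (\ref{P}) gives
$\partial_\sigma\av{P^p}\lesssim\sigma^2\av{P^{p-2}}$, so $\|P\|_p\lesssim\sigma^{3/2}$.

Let $\Psi^<$ be the part of $\Psi$ with $k\le\tau^{-1/2}$, and put $Q=P-\Psi^<$. Then
$\|\Psi^<_v\|_p\lesssim\sigma^2$ and $\|Q\|_p\lesssim\sigma^{3/2}$. The remaining modes have
$\sum e_k\le\tau^{\kappa/2}$. Since $PP_v=QQ_v+\Psi^<Q_v+P\Psi^<_v$,
\[
\partial_\sigma\av{Q^p}\le\sigma^{-2}\av{Q^{p-1}\Psi^<_v(Q-pP)}
+C\tau^{2+\kappa/2}\av{Q^{p-2}} .
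\]
By H\"older's inequality,
$\partial_\sigma\|Q\|_p^2\lesssim\tau^{3/2}\|Q\|_p+\tau^{2+\kappa/2}
\lesssim\tau^{2+\kappa/2}$. So $\|Q\|_p\lesssim\tau^{3/2+\kappa/4}$, and $\Psi-\Psi^<$ obeys
the same bound. With (\ref{gauss}) we obtain, for $\tau/2\le\sigma\le2\tau$,
\begin{equation}\label{point}
\|P/\sigma-\Lambda(x)\|_p\lesssim\tau^{1/2+\kappa/4}(1+|v|)^{1/2}.
\end{equation}

\paragraph{Positive increments.}
We use a one-sided K\'arm\'an--Howarth inequality, similar in spirit to the identity of
\cite{gjo}. For $l>0$ let $w=P(v+l)-P(v)$ and $m_p=\av{w_+^p}$. The nonlinear term in the
equation for $w$ is $Pw_v+ww_l$, and $P_v=w_l-w_v$. For $p\ge3$, stationarity gives
\[
\av{P\,\partial_vw_+^p}=-\frac{\partial_lm_{p+1}}{p+1},\qquad
\av{pw_+^pw_l}=\frac{p\,\partial_lm_{p+1}}{p+1}.
\]
The viscous term has a favourable sign, so
\begin{equation}\label{kh}
\partial_\sigma m_p+\frac{p-1}{p+1}\,\sigma^{-2}\partial_lm_{p+1}\le C\sigma^2m_{p-2}.
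\end{equation}
Average over $l$ with the density $a^{-1}e^{-l/a}$, and let $n^p$ be the average of $m_p$.
Integration by parts and Jensen's inequality give
\[
\partial_\sigma n^p\le-c\,n^{p+1}/(a\sigma^2)+C\sigma^2n^{p-2}.
\]
Since $n$ starts from zero, $n\lesssim(a\tau^4)^{1/3}$.

\paragraph{Suprema.}
Let $\varphi$ be a smooth probability density supported in $[1,2]$, and put
$P^a(v)=\int\varphi(z)P(v-az)\,dz$. The difference $P^{a/2}-P^a$ is an average of increments
$w$ with $a/2\le l\le a$. Hence $\|(P^{a/2}-P^a)_+\|_p\lesssim(a\tau^4)^{1/3}$.

Consider the box $|v-j|\le1$, $\tau/2\le\sigma\le2\tau$, where $j\in\Z$. Moving the
derivatives in (\ref{P}) onto $\varphi$ shows that $P^a$ is $\frac12$-H\"older in $L^p$
there, with a constant polynomial in $1/(a\tau)$. Now
\[
P\le P^{\tau^2}+\sum_{a=\tau^22^{-i},\ i\ge0}(P^{a/2}-P^a)_+ .
\]
By (\ref{net}), the supremum of the sum over the box has norm $\lesssim\tau^{2-3\delta}$. To
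$P^{\tau^2}/\sigma-\Lambda$ we apply (\ref{point}), (\ref{gauss}) and (\ref{net}). Averages
of $P(v+az)$ give the corresponding lower bound on $P$. Thus
\[
\big\|\sup\nolimits_{\rm box}|P/\sigma-\Lambda|\,\big\|_p
\lesssim\tau^{1/2+\kappa/5}(1+|j|)^{2/3}.
\]

The kernel $G$ is totally positive \cite{km}, so $\partial_x\partial_y\log G\ge0$ and $u_y$
is nonincreasing in $y$. It therefore suffices to consider $y\in\tau^2\Z$, at the cost of an
error $2\tau$ in $v$. By periodicity there are $\tau^{-2}$ values of $y$, and there are at
most $3/\tau$ values of $s$. Sum the $p$th powers, with $p$ large, over $y$, $s$, $j$ and
$\tau$. Treat the Gaussian fields (\ref{gauss}) in the same way, using (\ref{net}) directly.
We obtain $M'\ge1$, with all moments bounded, such that (\ref{K2}) holds with $M'$ and
\begin{equation}\label{sup}
|P/\sigma-\Lambda|+|\Psi/\sigma-\Lambda|\le M'\tau^{1/2+\kappa/6}(1+|v|),\qquad
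|\Psi_v|\le M'\tau^2\nu^{-1/2}(1+|v|).
\end{equation}
These bounds hold for all admissible $\tau$, all $s,y,v$ and $\tau/2\le\sigma\le2\tau$. They
contain the first half of (\ref{K1}).

\paragraph{Gradients.}
In the time variable $T=-1/\sigma$, the function $\Theta=P-\Psi$ satisfies
\[
\Theta_T+P\Theta_v-\nu\Theta_{vv}=-P\Psi_v .
\]
Fix $v$ and $\sigma\in[\tau,2\tau]$. Within distance $1$ of $v$ we have
$|P|\le U:=CM'(1+|v|)\tau^{(3-b)/2}$. Since $\nu/U\le1$ and $\nu/U^2\le1/\tau$, the cylinder
in (\ref{grad}) lies in the region covered by (\ref{sup}). As
$\partial_xu_y=1/\sigma+P_v/\sigma^2$, we get
\[
\nu|\partial_xu_y|\le\nu/\tau
+CM'^2(1+|v|)^2\big(\tau^{1+\kappa/6-b/2}+\nu^{1/2}\big).
\]
This gives the second half of (\ref{K1}), because $\kappa/6-b/2\ge2b$ and
$\nu\le\tau^{4\gamma}$.

\paragraph{The stationary solution.}
Inequality (\ref{kh}) holds for the increments of $u$, with $\sigma$ replaced by $1$ and no
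time derivative. It gives $n\lesssim a^{1/3}$. Since $u$ has zero mean,
\[
u(x)=\int_0^1\big(u(x)-u(x-l)\big)dl=-\int_0^1\big(u(x+l)-u(x)\big)dl,
\]
and so $\|u\|_p\lesssim1$. The argument for suprema, started from $a=1$, bounds all moments
of the supremum of $|u|$ over $x$ and $|t|\le1$. Let $\Psi$ now solve the linear part of
(\ref{burgers}), starting from zero at $t=-1$. As before, $\sup|\Psi|$ and
$\nu^{1/2}\sup|\Psi_x|$ have bounded moments. Applying (\ref{grad}) to $u-\Psi$ gives
(\ref{K0}).\qed

\section{Preparation of the initial profile}

\begin{lemma}\label{prep}
Let $f$ be the profile used in Section 3.4 or in Section 4, and let $\theta>0$. For every
sufficiently small $\tau$ there is $c>0$ such that (\ref{init}) has probability at least $c$,
for all $\nu\le1$. In one dimension, the bound on $\tau$ and the constant $c$ depend on the
spectrum only through $\kappa$, $k$ and $e$.
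\end{lemma}

\begin{proof}
We first reach $f$ from zero in the inviscid equation, by kicks in the mode $k$. In Section 4
one kick suffices. For (\ref{f}), add $a(1-\cos2\pi(y+\frac14))$ and evolve freely for a time
$1/(2\alpha)$. By the Hopf--Lax formula, the result tends uniformly to
$\alpha\,\mathrm{dist}(y+\frac14,\Z)^2$ as $a\to\infty$. Then add $\cos2\pi y$.

Fix $a$ large and spread the kicks over short time intervals. This gives a smooth control
$w(x,t')$ in the mode $k$, on an interval $[-T,0]$, with $w(\cdot,-T)=0$ and the following
property. The viscosity solution of
\[
\partial_{t'}g_0+\tfrac12|\nabla g_0+\nabla w|^2=0,\qquad g_0(\cdot,-T)=0,
\]
satisfies $\operatorname{osc}(g_0+w-f)\le\theta/2$ at $t'=0$.

Now add $\tau^{-1}w(x,t/\tau)$ to $W$ on $[-T\tau,0]$. Let $\psi$ solve
$d\psi=\nu\nabla^2\psi\,dt+dW$, starting from zero at time $-T\tau$. In the time $t'=t/\tau$,
the function $g=\tau h-w-\tau\psi$ satisfies
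\[
\partial_{t'}g+\tfrac12|\nabla g+\nabla w+\tau\nabla\psi|^2=\nu\tau\nabla^2(g+w).
\]
With probability at least $1/2$, both $|\nabla\psi|$ and $|u(\cdot,-T\tau)|$ are bounded by a
constant, by Appendix A or by (\ref{semi}). On this event $g$, up to an additive constant,
converges uniformly to $g_0$ as $\tau\to0$, by the stability of viscosity solutions
\cite{cil}. The convergence is uniform in $\nu\le1$ and in the realization. So for small
$\tau$, (\ref{init}) has probability at least $1/2$ under the shifted force.

The shift has a Cameron--Martin norm $S$ bounded in terms of $w$, $\tau$ and the amplitude of
the mode $k$. By the Cameron--Martin formula and the Cauchy--Schwarz inequality, (\ref{init})
has probability at least $\frac14\exp(-S^2)$ under the original force.
\end{proof}

\end{document}
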